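\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\ii{\mathrm i}
\newcommand\R{\mathbb R}
\newcommand\Pick{\mathcal P}
\newcommand\G{\mathcal G}
\newcommand\Lad{\mathcal L}
\newcommand\Zn{\mathcal Z_n}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{The ladder realization problem is NP-hard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the NP-hardness of the {\em ladder realization problem}: to decide whether a given positive real function is the impedance of a ladder of inductors and capacitors, free of mutual inductance and terminated in a resistor. We also prove, unconditionally, that any solvability criterion expressed by the signs of polynomials in the data has exponentially large total degree. Thus Fujisawa's criterion of 1955 for mid-series low-pass ladders has no counterpart of comparable simplicity for band-pass ladders or for ladders in general. The proofs use reduction of Pick functions at boundary points and an energy identity.
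\end{abstract}

\keywords{Positive real function, ladder network, Pick class, boundary interpolation, NP-hardness.}
\maketitle

\section{Introduction}\label{intro}

The {\em ladder realization problem} goes back to the beginnings of insertion-loss filter design. A real rational function $Z$ is {\em positive real} if it is analytic and has non-negative real part in the open right half plane. S. Darlington \cite{Dar} showed in 1939 that every such function is the impedance of a lossless network terminated in one resistor. His networks contain coupled coils. Filters are built by preference as ladders of uncoupled inductors and capacitors, and one would like to know when this can be done.

A {\em ladder} consists of a resistance $R>0$ and a finite sequence of {\em arms} $X_1,\dots,X_{2q}$, each of the form
\[
X(s)=\alpha s+\frac{\beta}{s}+\sum_{\omega>0}\frac{2b_\omega s}{s^2+\omega^2},
\qquad \alpha,\beta,b_\omega\ge0,
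\]
where the sum is finite. The terms of the sum are called {\em resonators}. The odd-numbered arms are {\em series} arms and the others are {\em shunt} arms; any of them may be zero. The {\em impedance} of the ladder is
\[
Z=X_1+\cfrac{1}{X_2+\cfrac{1}{X_3+\dots+\cfrac{1}{X_{2q}+1/R}}}\;.
\]
For a class $\Lad$ of ladders we consider the following question.\\

\noindent{\bf Problem $LR(\Lad)$}:\quad{\em Given a positive real function $Z$, decide whether $Z$ is the impedance of a ladder in $\Lad$.}\\

One necessary condition is elementary. If $Z=P/Q$ in lowest terms, then the {\em transmission zeros} of $Z$, that is, the zeros of $P(s)Q(-s)+P(-s)Q(s)$, must lie on the imaginary axis. The difficulty is to make all the element values non-negative.

A ladder is {\em mid-series low-pass} if its series arms are multiples of $s$ and its shunt arms are single resonators. It is {\em mid-shunt low-pass} if the same holds with the two kinds of arm interchanged. For each of these two classes T. Fujisawa \cite{Fuj} found a simple necessary and sufficient condition, which compares the positions of the transmission zeros with those of the zeros of a polynomial read off from $Z$. In this paper we show that no such theorem exists for general ladders, nor even for the ordinary band-pass ladders of filter design.

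We need two definitions in order to say this precisely.

\begin{definition}
A ladder is {\em standard} if it is the cascade of a mid-series low-pass ladder, a ladder without resonators and a mid-shunt low-pass ladder, and no two of its resonators have the same frequency $\omega$.
\end{definition}

\begin{definition}
Let $\Zn$ be the set of positive real functions $Z=P/Q$ of degree $4n+8$, written in lowest terms with $P$ monic, such that
\[
P(s)Q(-s)+P(-s)Q(s)=c\,s^4\prod_{j=1}^{2n+2}(s^2+\omega_j^2)^2
\]
for some $c>0$ and distinct positive $\omega_j$. An {\em algebraic criterion} for Problem $LR(\Lad)$ on $\Zn$ is a finite family of real polynomials, in the coefficients of $P,Q$ and the frequencies $\omega_j$ (listed in increasing order), whose signs determine the answer to the problem for every $Z\in\Zn$. Its {\em size} is the sum of the degrees of the polynomials.
\end{definition}

\begin{theorem}\label{main}
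Let $\Lad$ be any class of ladders that contains the standard ladders; in particular, $\Lad$ may be the class of all ladders.\\
{\rm(1)} Problem $LR(\Lad)$ is NP-hard for functions with rational coefficients. It remains so when $Z\in\bigcup_n\Zn$ and the frequencies $\omega_j$ are rational and are supplied with $Z$.\\
{\rm(2)} For $n\ge1$, every algebraic criterion for Problem $LR(\Lad)$ on $\Zn$ has size at least $(2^n-1)/4$.
\end{theorem}

Statement (2) depends on no conjecture. It excludes, for instance, any criterion consisting of polynomially many Hankel, Hurwitz or Pick determinants whose orders, and the degrees of whose entries, are polynomial in $n$.

Fujisawa's work was taken up by J. Meinguet and V. Belevitch \cite{MB} and by H. Watanabe \cite{Wat}, who gave sufficient conditions in the band-pass case. An exposition of the low-pass theory is in D. C. Youla's paper \cite{You}, and A. Fialkow \cite{Fia} made a long study of transformerless lossless networks terminated in a resistor. In practice one builds a ladder by ``zero shifting'', and tries another order of the transmission zeros if a negative element appears. We know of no earlier lower bound for the difficulty of the problem.

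The main obstacle to such a bound is that a ladder may be arbitrarily long, and may share one transmission zero among many resonators. To prove that a function has no ladder at all we therefore need estimates that do not depend on the number of arms.

In Section \ref{reduction} we translate the problem into one of factorizing a $2\times2$ matrix function. Section \ref{identity} contains an energy identity and three of its consequences. In Section \ref{family} we attach an impedance to each instance of the subset sum problem. We derive a necessary condition for this impedance to have a ladder in Section \ref{necessary}, and a sufficient condition for it to have a standard ladder in Section \ref{sufficient}. The two are combined in Section \ref{proofmain} to prove Theorem \ref{main}. Section \ref{conclusion} comments on the scope of the result.

Throughout, $\ii=\sqrt{-1}$, while $i$ is an index. Vectors in $\mathbb C^2$ are columns unless the contrary is stated, and $|\cdot|$ is the Euclidean norm.

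\section{Chain matrices and reduction in the Pick class}\label{reduction}

The material of this section is classical. Let $\Pi$ be the open upper half plane and let $\Pick$ be the Pick class, which consists of the analytic functions on $\Pi$ with non-negative imaginary part. The substitution
\[
f(z)=\ii Z(-\ii z)
\]
identifies positive real functions with the rational $f\in\Pick$ that satisfy $f(-\bar z)=-\overline{f(z)}$. We shall also call $f$ an impedance. A resistor becomes the constant $\ii R$, and an arm becomes
\begin{equation}\label{arm}
g(z)=\alpha z-\frac\beta z+\sum_{\omega>0}b_\omega r_\omega(z),
\qquad r_\omega(z)=\frac1{\omega-z}-\frac1{\omega+z}.
\end{equation}

\begin{proposition}\label{julia}
Let $f\in\Pick$ be rational.
\begin{enumerate}
\item[\rm(1)] The limit $L(f)=\lim_{z\to\infty}f(z)/z$ exists and is non-negative, and $f(z)-\xi z$ belongs to $\Pick$ for every real $\xi\le L(f)$.
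\item[\rm(2)] Every real pole of $f$ is simple and has negative residue. Subtraction of the principal part at such a pole leaves a function in $\Pick$.
\end{enumerate}
\end{proposition}

Statement (2), applied to $-1/(f-f(x))$ at a real point $x$ where $f$ is real, is the reduction of G. Julia \cite{Jul} and R. Nevanlinna \cite{Nev}; see \cite[Section 2]{ALY}. In circuit theory it is the basis of O. Brune's procedure \cite{Bru}.

Let $\G$ be the group of matrix functions
\[
\Theta=\begin{bmatrix}A&B\\C&D\end{bmatrix},\qquad \det\Theta=1,
\]
whose entries are real rational functions without non-real poles, with $A,D$ even and $B,C$ odd. We write $\Theta[v]=(Av+B)/(Cv+D)$. Then
\begin{equation}\label{kh}
\Theta[\ii]=\frac kh,\quad k=B+\ii A,\quad h=D+\ii C,
\qquad \im\Theta[\ii]=\frac1{|h|^2}\ \text{ on }\R.
\end{equation}
The constant elements of $\G$ are the matrices $\Delta=\diag(\rho,1/\rho)$. A series arm and a shunt arm are represented respectively by
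\[
U(g)=\begin{bmatrix}1&g\\0&1\end{bmatrix},\qquad
V(g)=\begin{bmatrix}1&0\\-g&1\end{bmatrix}.
\]
We use the same notation when $g$ is a number. The impedance of a ladder is $\Lambda[\ii R]$, where $\Lambda$ is the product of the matrices of its arms. Put
\[
J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\qquad
\sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\qquad
Y=\sigma J=\begin{bmatrix}0&1\\1&0\end{bmatrix}.
\]
For $\Theta\in\G$ we have $\Theta^{-1}=J^{-1}\Theta^TJ$ and $\Theta(-z)=\sigma\Theta(z)\sigma$. The {\em reverse} of $\Theta$ is
\[
\Theta^\flat=\sigma\Theta^T\sigma=Y\Theta^{-1}Y.
\]
Reversal is an involution of $\G$. It reverses the order of products, fixes the constants, and interchanges $U(g)$ and $V(g)$.

We call $\Theta\in\G$ {\em passive} if $\Theta[\ii]\in\Pick$.

\begin{lemma}\label{passive}
{\rm(1)} Products and reverses of passive elements are passive.\\
{\rm(2)} If $\Theta_1,\Theta_2\in\G$ and $\Theta_1[\ii]=\Theta_2[\ii]$, then $\Theta_1=\pm\Theta_2$.
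\end{lemma}

\begin{proof}
(1) Let $H=\ii J$, so that $x^*Hx=2\im(x_1\bar x_2)$. We claim that $\Theta$ is passive if and only if
\begin{equation}\label{expans}
\Theta(z)^*H\Theta(z)\ge H\qquad(z\in\Pi).
\end{equation}
Clearly (\ref{expans}) implies passivity. For the converse we use the Potapov--Ginzburg transform \cite{Pot}. Let $f=\Theta[\ii]\in\Pick$. Since $k,h$ have no common zero in $\Pi$, the function $k+\ii h=h(f+\ii)$ has no zero there. Hence, when $y=\Theta(z)x$, the relation
\[
(y_1+\ii y_2,\ x_1-\ii x_2)\longmapsto(y_1-\ii y_2,\ x_1+\ii x_2)
\]
defines a rational matrix function that is analytic in $\Pi$. It is unitary at all but finitely many real points. By the maximum principle it is contractive in $\Pi$, and this is (\ref{expans}).

Condition (\ref{expans}) is preserved by products. It can be rewritten as $H\ge(\Theta^{-1})^*H\Theta^{-1}$; on substituting $\Theta^{-1}=J^{-1}\Theta^TJ$ and taking complex conjugates we obtain $\Theta H\Theta^*\ge H$. Since $\Theta^\flat(z)=\Theta(-\bar z)^*$, the reverse satisfies (\ref{expans}) too.

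(2) The matrix $\Theta_2^{-1}\Theta_1$ fixes $\ii$, so its entries satisfy $A=D$, $B=-C$ and $A^2+B^2=1$. They are bounded on $\R$ and have no non-real poles, and hence are constant. As $B$ is odd, $B=0$.
\end{proof}

A {\em ladder factorization} of $\Theta$ is an expression
\begin{equation}\label{fact}
\Theta=\Delta F_1F_2\cdots F_N\Delta',
\end{equation}
in which $\Delta,\Delta'\in\G$ are constant and each $F_m$ is $U(g_m)$ or $V(g_m)$ for an arm $g_m$. Moving a constant factor past $F_m$ only multiplies $g_m$ by a positive number. Lemma \ref{passive}(2) therefore gives the following.

\begin{corollary}\label{equiv}
For $\Theta\in\G$, the function $\Theta[\ii]$ is the impedance of a ladder if and only if $\Theta$ has a ladder factorization. The arms of the ladder and of the factorization agree up to positive constant factors.
\end{corollary}

\begin{lemma}\label{cauer}
A passive $\Theta$ with no poles other than $0$ and $\infty$ has a ladder factorization without resonators.
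\end{lemma}

\begin{proof}
Let $f=\Theta[\ii]$. If $f$ or $-1/f$ has a pole at $0$ or $\infty$, remove it by Proposition \ref{julia}. This splits an arm without resonators from the left of $\Theta$, leaves a passive factor, and lowers the degree of $f$. We may thus suppose that $f(0)$ and $f(\infty)$ are finite and non-zero. By symmetry they are purely imaginary. It follows from (\ref{kh}) that $h$ and $k$ are bounded at $0$ and $\infty$, and so $\Theta$ is constant.
\end{proof}

\section{An energy identity for ladders}\label{identity}

For $\Theta\in\G$ define
\begin{equation}\label{defK}
K_\Theta(z,\zeta)=\frac{J-\Theta(z)J\Theta(\zeta)^T}{z-\zeta}
=\frac{\Theta(z)-\Theta(\zeta)}{z-\zeta}\,J^{-1}\Theta(\zeta)^T,
\end{equation}
with a derivative in place of the difference quotient when $z=\zeta$. Then
\begin{gather}
\Theta(z)\Theta(\zeta)^{-1}=I+(z-\zeta)K_\Theta(z,\zeta)J,\label{transport}\\
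K_{\Theta\Phi}(z,\zeta)=K_\Theta(z,\zeta)+\Theta(z)K_\Phi(z,\zeta)\Theta(\zeta)^T.\label{product}
\end{gather}

For the rest of this section let $\Theta$ have the ladder factorization (\ref{fact}). Put $\Lambda_m=\Delta F_1\cdots F_m$. Let $p_m$ be the first column of $\Lambda_{m-1}$ if $g_m$ is a series arm, and the second column if it is a shunt arm. In either case $p_m$ is also the corresponding column of $\Lambda_m$.

\begin{proposition}\label{CD}
For $0\le\ell\le N$,
\begin{equation}\label{energy}
K_{\Lambda_\ell}(z,\zeta)=\sum_{m\le\ell}\frac{g_m(z)-g_m(\zeta)}{z-\zeta}\,p_m(z)p_m(\zeta)^T,
\end{equation}
and $K_{\Lambda_N}=K_\Theta$. If $\zeta$ is real and neither $z$ nor $\zeta$ is a pole of an arm, then
\begin{equation}\label{CS}
\|K_{\Lambda_\ell}(z,\zeta)\|^2\le\tr K_\Theta(z,\bar z)\,\tr K_\Theta(\zeta,\zeta).
\end{equation}
\end{proposition}

\begin{proof}
We have $F_m=I+g_mee^TJ$, where $e$ is the first or second standard basis vector. Thus (\ref{energy}) follows from (\ref{transport}) and (\ref{product}). By (\ref{arm}), the difference quotient of $g_m$ is a finite sum of terms $\varphi(z)\varphi(\zeta)$ with $\varphi$ real rational. The Cauchy--Schwarz inequality now gives (\ref{CS}).
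\end{proof}

Equation (\ref{energy}) is a form of the Christoffel--Darboux formula, or of Tellegen's theorem. It will matter that the right side of (\ref{CS}) does not depend on the factorization.

\begin{lemma}\label{poles}
Let $\omega>0$.
\begin{enumerate}
\item[\rm(1)] Some arm has a pole at $\omega$ if and only if $\Theta$ has a pole there.
\item[\rm(2)] If $\Theta$ has a simple pole at $\omega$ and $g_m$ has a pole at $\omega$, then $p_m$ is analytic at $\omega$, and $p_m(\omega)$ lies in the range of the residue of $\Theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For real $x$ near $\omega$ we have $K_\Theta(x,x)\ge g_m'(x)p_m(x)p_m(x)^T$. If $g_m$ is the first arm with a pole at $\omega$, then $p_m(\omega)$ is finite and non-zero. Hence $K_\Theta(x,x)$ is unbounded, and $\Theta$ has a pole. The converse in (1) is obvious.

In (2) the residue $R$ has rank one, because $\det\Theta=1$. Consequently $RJ^{-1}R^T=0$, and $K_\Theta(x,x)=\Theta'(x)J^{-1}\Theta(x)^T$ has at most a double pole. Since $g_m'$ has a double pole, $p_m$ is bounded near $\omega$. If a real vector $y$ satisfies $y^TR=0$, then $y^T\Theta$ is analytic at $\omega$. So $y^TK_\Theta(x,x)y$ is bounded, and $y^Tp_m(\omega)=0$.
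\end{proof}

\begin{lemma}\label{order}
Let $z_0$ be $0$ or $\infty$. If the entry $D$ of $\Theta$ is bounded near $z_0$, then no shunt arm with a pole at $z_0$ precedes a series arm with a pole at $z_0$.
\end{lemma}

\begin{proof}
Up to a constant factor, $D$ is a sum of products of terms $-g_mg_{m'}$, where $g_m$ is a shunt arm and $g_{m'}$ is a later series arm. Each such term also occurs as a summand by itself. On the positive imaginary axis all these terms are non-negative, so each of them is bounded there near $z_0$.
\end{proof}

\begin{lemma}\label{induct}
Let $f=\Theta[\ii]$, and let $\alpha_m$ be the coefficient of $z$ in $g_m$. For $z\in\Pi$,
\[
\sum_m\alpha_m\bigl|\begin{bmatrix}1&-f(z)\end{bmatrix}p_m(z)\bigr|^2\le\frac{\im f(z)}{\im z}.
\]
\end{lemma}

\begin{proof}
The row $q=\begin{bmatrix}1&-f\end{bmatrix}$ satisfies $q\Theta=h^{-1}\begin{bmatrix}1&-\ii\end{bmatrix}$. By (\ref{defK}),
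\[
qK_\Theta(z,\bar z)q^*=\frac{\im f(z)-|h(z)|^{-2}}{\im z}.
\]
Now use (\ref{energy}) and the inequality $\im g_m(z)\ge\alpha_m\im z$.
\end{proof}

\section{Impedances with clustered transmission zeros}\label{family}

An instance of the {\em subset sum problem} consists of positive integers $w_1,\dots,w_n$, with sum $W$, and an integer $t$ with $0\le t\le W$. It is {\em solvable} if some subfamily of the $w_i$ has sum $t$. Deciding solvability is NP-complete \cite{Karp}.

Fix an instance and put
\[
u=\frac1{100nW},\qquad \gamma=\tfrac12-2u,\qquad \eps=u^\kappa.
\]
The symbol $O(\eps^a)$ will denote a quantity of norm at most $u^{-c}\eps^a$, where $c$ is an absolute constant. In particular $c$ is independent of the instance, of $\kappa$, and of any ladder under discussion. We take for $\kappa$ a fixed integer that is large in comparison with the finitely many constants $c$ that occur. Thus every error $O(\eps^{1/2})$ below is smaller than $u^3$.

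There will be $2n+2$ {\em nodes} $\omega_j=1+\eps^3\delta_j$, with {\em strengths} $b_j$. The nodes numbered $1,\dots,n$ are {\em heavy} and the others are {\em light}. For $1\le i\le n$ let
\[
\delta_i=i,\qquad \delta_{n+i}=i-u^2iw_i,\qquad \delta_{2n+1}=0,\qquad \delta_{2n+2}=-u,
\]
and let
\[
b_i=\tfrac14\eps^4u^2iw_i\quad(i\text{ heavy}),\qquad b_j=\eps^5\quad(j\text{ light}).
\]
Any two of the $\delta_j$ differ by at least $u^2$. For light $j$ and heavy $i$ put
\begin{equation}\label{defa}
a_{ji}=\frac{u^2iw_i}{i-\delta_j},\qquad\text{so that}\qquad
\frac{4b_i}{\omega_i-\omega_j}=\eps a_{ji}.
\end{equation}
These numbers satisfy
\begin{equation}\label{avalues}
\begin{gathered}
a_{n+i,i}=1,\qquad \sum_{i'\ne i}|a_{n+i,i'}|\le2u^2nW=\frac u{50},\\
a_{2n+1,i}=u^2w_i,\qquad (1-u)u^2w_i\le a_{2n+2,i}\le u^2w_i.
\end{gathered}
\end{equation}
Each light node has two {\em thresholds} $\theta_j,\theta_j^\flat$. They are determined by the relation
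\begin{equation}\label{thsum}
\theta_j+\theta_j^\flat=2\gamma+\sum_{i=1}^na_{ji}
\end{equation}
together with
\begin{equation}\label{thdef}
\theta_{n+i}=\theta_{n+i}^\flat,\qquad
\theta_{2n+1}=u^2(t-\tfrac12),\qquad
\theta_{2n+2}^\flat=u^2(W-t-\tfrac12).
\end{equation}
It follows that
\begin{equation}\label{thvalues}
|\theta_{n+i}-(1-2u)|\le\frac u{100},\qquad
\theta_{2n+1}^\flat\ge\tfrac12,\qquad \theta_{2n+2}\ge\tfrac12.
\end{equation}

The purpose of these choices is as follows. Any ladder for our impedance will fall into a front part and a back part, which share the strength of each heavy node. A light node can be realized in a given part only if enough of the heavy nodes lie in that part, as measured by the threshold. Node $n+i$ prevents node $i$ from being shared, and the last two nodes fix the total weight in each part.

For $\omega,b>0$ and real $\lambda$ such that $\nu=1-2b\lambda/\omega>0$, let
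\begin{equation}\label{brune}
T_{\omega,b,\lambda}(z)=I+\frac{2b}{\omega^2-z^2}
\begin{bmatrix}-\lambda\omega&\lambda^2z/\nu\\-z&\lambda\omega/\nu\end{bmatrix}.
\end{equation}
This is the matrix of a Brune section. A calculation shows that its determinant is $1$, so it lies in $\G$. The function $T_{\omega,b,\lambda}[\ii]$ is the quotient of a quadratic by $\omega^2/\nu-2\ii bz-z^2$, whose zeros are in the lower half plane. It is therefore bounded and analytic in $\Pi$, and by (\ref{kh}) the section is passive. Its principal part at $\omega$ is
\begin{equation}\label{bruneres}
\frac b{\omega-z}\begin{bmatrix}\lambda\\1\end{bmatrix}\begin{bmatrix}\lambda/\nu&1\end{bmatrix}J.
\end{equation}

Let $T_j=T_{\omega_j,b_j,\lambda}$, where $\lambda=-1$ for heavy $j$ and $\lambda=1+\eps(\theta_j-\gamma)$ for light $j$. From now on $g$ and $\Theta$ will denote
\begin{equation}\label{defTheta}
\begin{gathered}
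g(z)=3z-\frac{1-\eps\gamma}z,\qquad \Theta=U(g)\,\Psi\,V(g),\\
\Psi=(T_{n+1}\cdots T_{2n+2})(T_1\cdots T_n).
\end{gathered}
\end{equation}
By Lemma \ref{passive}, both $\Theta$ and $\Theta^\flat=U(g)\Psi^\flat V(g)$ are passive. The next lemma shows that they have the same form.

\begin{lemma}\label{form}
We have
\begin{equation}\label{pf}
\Psi(z)=I+\sum_j\left(\frac{R_j}{\omega_j-z}+\frac{\sigma R_j\sigma}{\omega_j+z}\right),
\qquad R_j=b_jc_j\bigl(c_j+O(\eps)\bigr)^TJ,
\end{equation}
where $c_j=(\lambda_j,1)^T$ and
\[
\lambda_j=-1+O(\eps)\quad(j\text{ heavy}),\qquad
\lambda_j=1+\eps(\theta_j-\gamma)+O(\eps^2)\quad(j\text{ light}).
\]
The same holds for $\Psi^\flat$ with $\theta_j^\flat$ in place of $\theta_j$.
\end{lemma}

\begin{proof}
The poles of $\Psi$ are simple and $\Psi(\infty)=I$. At a node other than its own, a heavy factor is $I+O(\eps)$ and a light factor is $I+O(\eps^2)$. Since the light factors come first, (\ref{bruneres}) gives the assertion about $\Psi$.

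Write $R_j=b_jc_j\tilde c_j^TJ$. The corresponding coefficient of $\Psi^\flat$ is
\[
\sigma R_j^T\sigma=b_j(Y\tilde c_j)(Yc_j)^TJ.
\]
This has the form required in (\ref{pf}), with $\lambda_j$ replaced by the ratio $\lambda_j^\flat$ of the second entry of $\tilde c_j$ to the first. For heavy $j$ the ratio is $-1+O(\eps)$.

Let $j$ be light, and put $a=\sum_ia_{ji}$ and $c=(-1,1)^T$. By (\ref{defa}) and (\ref{bruneres}), the product of the factors to the right of $T_j$ takes at $\omega_j$ the value
\[
M=I+\tfrac14\eps a\,cc^TJ+O(\eps^2).
\]
Since $JM=(M^{-1})^TJ$ and $c^TJc_j=-2+O(\eps)$, we find that
\[
\tilde c_j=M^{-1}c_j+O(\eps^2)=c_j+\tfrac12\eps a\,c+O(\eps^2).
\]
Thus $\lambda_j^\flat=1+\eps(a-\theta_j+\gamma)+O(\eps^2)$. By (\ref{thsum}) this is the asserted value.
\end{proof}

Let $\zeta=1+\eps^2$, and let $\Omega_j$ be the closed disc with centre $\omega_j$ and radius $u^2\eps^3/3$. These discs are disjoint and do not contain $\zeta$.

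\begin{lemma}\label{estimates}
The following statements hold for $\Theta$, and also for $\Theta^\flat$ with $\theta_j^\flat$ in place of $\theta_j$.
\begin{enumerate}
\item[\rm(1)] The entry $D$ is bounded near $0$ and $\infty$, and $\Theta(\zeta)=U(2)V(2)+O(\eps)$.
\item[\rm(2)] $K_\Theta(\zeta,\zeta)=O(1)$, and $K_\Theta(z,\bar z)=O(\eps^{-2})$ for $z\in\partial\Omega_j$.
\item[\rm(3)] At $x=\omega_j+\eps^{7/2}$,
\[
\eps^7\tr\bigl(U(-2)K_\Theta(x,x)U(-2)^T\bigr)=2b_j\bigl(1+O(\e^{1/2})\bigr)+O(\eps^5).
\]
\item[\rm(4)] The residue of $\Theta$ at $\omega_j$ has range spanned by $(x_j,1)^T$, where $x_j=1+O(\eps)$ for heavy $j$, and $x_j=3+\eps\theta_j+O(\eps^2)$ for light $j$.
\item[\rm(5)] The function $f=\Theta[\ii]$ is analytic at each $\omega_j$, and
\begin{equation}\label{data}
L(f)=3,\qquad f(\omega_j)=x_j,\qquad f'(\omega_j)=\frac{1+O(\eps)}{b_j}.
\end{equation}
\end{enumerate}
\end{lemma}

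\begin{proof}
We use only Lemma \ref{form} and the estimate $g(z)=2+\eps\gamma+O(\eps^2)$, valid for $z=1+O(\eps^2)$.

(1) The entry $D$ equals $\Psi_{22}$, and $\Psi(\zeta)=I+O(\eps^2)$.

(2) The difference quotient of $\Psi$ is $O(1)$ at $(\zeta,\zeta)$, and is $O(\eps^{-2})$ at $(z,\bar z)$ for $z\in\partial\Omega_j$. At all these points $\Psi=I+O(\eps)$. Apply (\ref{defK}) and (\ref{product}).

(3) Here $\Psi(x)=I+O(\eps^{1/2})$ and $\eps^7\Psi'(x)=R_j+O(\eps^5)$. Hence
\[
\eps^7K_\Psi(x,x)=b_j\bigl(c_jc_j^T+O(\eps^{1/2})\bigr)+O(\eps^5).
\]
Now apply (\ref{product}), noting that $|c_j|^2=2+O(\eps)$.

(4) Take $x_j=\lambda_j+g(\omega_j)$.

(5) We have $f=g+\Psi[v]$, where $v=V(g)[\ii]$ vanishes at $\infty$. So $L(f)=3$. At the nodes $\im v=\frac15+O(\eps)$. Let $\Psi\,(v,1)^T=(y_1,y_2)^T$. By (\ref{pf}), the function $y_1-\lambda_jy_2$ is analytic at $\omega_j$, with value $v-\lambda_j+O(\eps)$. The value of $(\omega_j-z)y_2$ there is $b_j(\lambda_j-v+O(\eps))$. Division gives (\ref{data}).
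\end{proof}

\section{A necessary condition for the existence of a ladder}\label{necessary}

We write $a^+=\max(a,0)$.

\begin{proposition}\label{nec}
If $\Theta$ has a ladder factorization, then there exist $\tau_i,\tau_i^\flat\ge0$, for $1\le i\le n$, such that
\[
\tau_i+\tau_i^\flat\le1+u^3,
\]
and such that every light node $j$ satisfies at least one of the inequalities
\[
\sum_i\tau_ia_{ji}^+\ge\theta_j-u^3,\qquad
\sum_i\tau_i^\flat a_{ji}^+\ge\theta_j^\flat-u^3.
\]
\end{proposition}

The proof requires three lemmas. Fix a ladder factorization of $\Theta$ and use the notation of Section \ref{identity}. By Lemma \ref{poles}(1),
\[
g_m(z)=\alpha_mz-\frac{\beta_m}z+\sum_jb_{mj}r_{\omega_j}(z).
\]
Proposition \ref{CD}, equation (\ref{transport}) and Lemma \ref{estimates}(2) give the two basic estimates
\begin{gather}
\sum_mg_m'(\zeta)|p_m(\zeta)|^2=O(1),\label{basic1}\\
\Lambda_m(z)\Lambda_m(\zeta)^{-1}=I+O(\eps)\qquad(z\in\partial\Omega_j).\label{basic2}
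\end{gather}
The second holds because $z-\zeta=O(\eps^2)$ and $K_{\Lambda_m}(z,\zeta)=O(\eps^{-1})$. In particular
\begin{equation}\label{pconst}
p_m(z)=p_m(\zeta)+O(\eps)|p_m(\zeta)|
\end{equation}
on $\partial\Omega_j$. If $p_m$ is analytic at $\omega_j$, then (\ref{pconst}) holds throughout $\Omega_j$ by the maximum principle.

Define the {\em share} of node $j$ held by arm $m$ to be
\[
\tau_{mj}=\frac{b_{mj}\,|U(-2)p_m(\zeta)|^2}{2b_j}.
\]

\begin{lemma}\label{shares}
The sum $\sum_m\tau_{mj}$ is at most $1+O(\eps^{1/2})$ for heavy $j$, and is $O(1)$ for light $j$.
\end{lemma}

\begin{proof}
Let $x=\omega_j+\eps^{7/2}$, which lies in $\Omega_j$. We have $g_m'(x)\ge\eps^{-7}b_{mj}$. If $b_{mj}>0$ then $p_m$ is analytic at $\omega_j$ by Lemma \ref{poles}(2), and so (\ref{pconst}) holds at $x$. Equation (\ref{energy}) and Lemma \ref{estimates}(3) now yield
\[
b_j\sum_m\tau_{mj}\le b_j\bigl(1+O(\eps^{1/2})\bigr)+O(\eps^5).\qedhere
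\]
\end{proof}

\begin{lemma}\label{shift}
Let $j$ be light, and let $g_{\ell+1}$ be the first arm with a pole at $\omega_j$. Then one column of $\Lambda_\ell(\zeta)$ is a multiple of $(x,1)^T$, where
\[
x=3+\eps(\theta_j-S)+O(\eps^2),\qquad S=\sum_{i=1}^na_{ji}\sum_{m\le\ell}\tau_{mi}.
\]
\end{lemma}

\begin{proof}
By (\ref{transport}) and (\ref{energy}), the matrix $M=\Lambda_\ell(\omega_j)\Lambda_\ell(\zeta)^{-1}$ equals
\[
I+\sum_{m\le\ell}\bigl(g_m(\omega_j)-g_m(\zeta)\bigr)p_m(\omega_j)p_m(\zeta)^TJ.
\]
For $m\le\ell$ the estimate (\ref{pconst}) holds at $\omega_j$. All nodes are at distance $O(\eps^2)$ from $\zeta$, so a term-by-term comparison shows that
\[
g_m(\omega_j)-g_m(\zeta)=\sum_{i\ne j}\frac{b_{mi}}{\omega_i-\omega_j}+O(\eps^2)g_m'(\zeta).
\]
By (\ref{basic1}), the last term contributes $O(\eps^2)$ to $M$ in total. By Lemma \ref{shares}, so do the terms in which $i$ is light.

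Suppose that $i$ is heavy and $b_{mi}>0$. By Lemmas \ref{poles}(2) and \ref{estimates}(4), $p_m(\omega_i)$ is a multiple of $c+O(\eps)$, where $c=(1,1)^T$. Since $|U(-2)c|^2=2$, we obtain from (\ref{pconst})
\[
b_{mi}\,p_m(\omega_j)p_m(\zeta)^T=b_i\tau_{mi}\bigl(cc^T+O(\eps)\bigr).
\]
In view of (\ref{defa}) and Lemma \ref{shares}, therefore,
\[
M=I+\tfrac14\eps S\,cc^TJ+O(\eps^2).
\]
The vector $p_{\ell+1}(\omega_j)$ is a non-zero multiple of $(x_j,1)^T$, and $c^TJ(x_j,1)^T=-2+O(\eps)$. Hence $p_{\ell+1}(\zeta)=M^{-1}p_{\ell+1}(\omega_j)$ is a multiple of
\[
(x_j,1)^T+\tfrac12\eps S\,c+O(\eps^2).
\]
The ratio of the entries of this vector is $3+\eps(\theta_j-S)+O(\eps^2)$.
\end{proof}

\begin{lemma}\label{reach}
Suppose that no shunt arm among $g_1,\dots,g_\ell$ has a pole at $0$. If a column of $\Lambda_\ell(\zeta)$ is a multiple of $(x,1)^T$, where $x=O(1)$, then $x\le3+O(\eps^2)$.
\end{lemma}

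\begin{proof}
Let $\pi_m$ be the product of the two entries of $\Lambda_m(\zeta)^{-1}(x,1)^T$; physically it is a reactive power. We have $\pi_0=x$ and $\pi_\ell=0$. With $d_m=p_m(\zeta)^TJ(x,1)^T$,
\[
\pi_m=\pi_{m-1}\mp g_m(\zeta)d_m^2,
\]
where the upper sign is for a series arm and the lower for a shunt arm.

The resonators contribute $O(\eps^2)g_m'(\zeta)$ to $g_m(\zeta)$, and so by (\ref{basic1}) their total effect is $O(\eps^2)$. A term $-\beta_m/z$ in a series arm, or a term $\alpha_mz$ in a shunt arm, can only increase $\pi_m$. Consequently
\begin{equation}\label{xbound}
x\le\zeta\sum_{m\in\mathcal M}\alpha_md_m^2+O(\eps^2),
\end{equation}
where $\mathcal M$ is the set of $m\le\ell$ such that $g_m$ is a series arm with $\alpha_m>0$.

Let $m\in\mathcal M$. By hypothesis and Lemmas \ref{order} and \ref{estimates}(1), no shunt arm before $g_m$ has a pole at $0$ or $\infty$. Being odd, these arms vanish at both points. Series arms have at most simple poles there. It follows by multiplication that the first entry of $p_m$ is bounded near $0$ and $\infty$, and that the second vanishes at both points. Thus the only possible poles of $p_m$ are the $\pm\omega_j$, and $p_m(\infty)=(A_m,0)^T$ for some real $A_m$.

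Express $p_m(z)-p_m(\infty)$ as a sum of Cauchy integrals over the circles $\pm\partial\Omega_j$. A constant may be subtracted from $p_m$ on each circle. By (\ref{pconst}) and the symmetry $p_m(-z)=\sigma p_m(z)$, we obtain
\[
p_m(\zeta)-p_m(\infty)=O(\eps^2)|p_m(\zeta)|,\qquad
p_m(z)-p_m(\infty)=O(\eps^4)\frac{|p_m(\zeta)|}{|z|}\quad(|z|\ge2).
\]
The first relation shows that $d_m^2$ and $|p_m(\zeta)|^2$ both equal $A_m^2(1+O(\eps^2))$. Now let $z\to\infty$ along the imaginary axis in Lemma \ref{induct}. By the second relation and the equation $L(f)=3$,
\[
\bigl(1+O(\eps^4)\bigr)\sum_{m\in\mathcal M}\alpha_mA_m^2\le3.
\]
Substitution in (\ref{xbound}) completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nec}]
The three lemmas apply equally to the reversed factorization
\[
\Theta^\flat=\Delta'F_N^\flat\cdots F_1^\flat\Delta.
\]
We keep the label $m$ for the arm $F_m^\flat$, and denote its vector and its shares by $p_m^\flat$ and $\tau_{mj}^\flat$. The factors preceding it have product $(\Lambda_m^{-1}\Theta)^\flat=Y\Theta^{-1}\Lambda_mY$, and reversal interchanges series and shunt arms. Hence $p_m^\flat=Y\Theta^{-1}p_m$. Since $YV(-2)=U(2)Y$, Lemma \ref{estimates}(1) gives
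\[
U(-2)p_m^\flat(\zeta)=\bigl(Y+O(\eps)\bigr)U(-2)p_m(\zeta).
\]
Therefore $\tau_{mj}^\flat=(1+O(\eps))\tau_{mj}$.

Let $m_0$ be the index of the last series arm with a pole at $0$, or $0$ if there is none. Put
\[
\tau_i=\sum_{m\le m_0}\tau_{mi},\qquad \tau_i^\flat=\sum_{m>m_0}\tau_{mi}^\flat.
\]
By Lemma \ref{shares}, $\tau_i+\tau_i^\flat\le1+O(\eps^{1/2})$.

Let $j$ be light. Some arm has a pole at $\omega_j$. Suppose first that one such arm has index at most $m_0$. By Lemma \ref{order}, no shunt arm of index at most $m_0$ has a pole at $0$. Lemmas \ref{shift} and \ref{reach} then show that
\[
\theta_j\le S+O(\eps)\le\sum_i\tau_ia_{ji}^+ +O(\eps).
\]
Otherwise some arm of index greater than $m_0$ has a pole at $\omega_j$. The arms of index greater than $m_0$ come first in the reversed factorization. There, by the choice of $m_0$, none of them is a shunt arm with a pole at $0$. The same two lemmas give the second inequality of the proposition.
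\end{proof}

\section{Construction of standard ladders}\label{sufficient}

Call a set $E$ of nodes {\em adequate} for the thresholds $\theta$ if
\begin{equation}\label{adequate}
\sum_{i\in E,\ i\le n}a_{ji}\ge\theta_j+u^3\qquad\text{for every light }j\in E.
\end{equation}
Adequacy for $\theta^\flat$ is defined in the same way.

\begin{proposition}\label{suff}
If some set $E$ of nodes is adequate for $\theta$ and its complement is adequate for $\theta^\flat$, then $\Theta[\ii]$ is the impedance of a standard ladder.
\end{proposition}

We remove the nodes by zero shifting followed by reduction. As in the low-pass theory \cite{Fuj}, we always choose the node that needs the least series inductance.

\begin{lemma}\label{extract}
Let $E$ be adequate for $\theta$. Let $\Phi\in\G$ be passive, with simple poles at the nodes of $E$, and suppose that $f=\Phi[\ii]$ satisfies {\rm(\ref{data})} for $j\in E$. Then $\Phi=\Lambda\Phi_1$, where $\Lambda$ is the matrix of a mid-series low-pass ladder with exactly one resonator for each node of $E$, and $\Phi_1$ is passive and analytic at these nodes. The corresponding statement holds for $\theta^\flat$.
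\end{lemma}

\begin{proof}
We describe one step. Write $L=L(f)$, and put $\xi_j=f(\omega_j)/\omega_j$ for the nodes of $E$ that remain. Choose $i$ so that $\xi_i$ is least. Suppose, as will be checked below, that $0\le\xi_i<L$. Put
\[
\tilde f(z)=f(z)-\xi_iz,\qquad b=\frac1{\tilde f'(\omega_i)},\qquad
-\frac1{\hat f}=-\frac1{\tilde f}-b\,r,
\]
where $r=r_{\omega_i}$. By Proposition \ref{julia}, $b>0$ and $\tilde f,\hat f\in\Pick$. Thus
\[
\Phi=U(\xi_iz)V(br)\hat\Phi,\qquad \hat\Phi[\ii]=\hat f,
\]
and $\hat\Phi$ is passive. If $h$ is associated with $\Phi$ as in (\ref{kh}), the two functions associated with $\hat\Phi$ are $\tilde fh$ and $\tilde fh\,(1/\tilde f+br)$. Both are analytic at $\omega_i$, and hence so is $\hat\Phi$. The poles at the other nodes remain simple, and no pole is created at a node already removed.

Put $\tilde\xi_j=\xi_j-\xi_i\ge0$ and $\tilde L=L-\xi_i$. Since $\hat f=\tilde f/(1+br\tilde f)$, the new data are
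\begin{equation}\label{update}
\hat\xi_j=\frac{\tilde\xi_j}{1+b\,\omega_jr(\omega_j)\tilde\xi_j},\qquad
\hat L=\frac{\tilde L}{1-2b\tilde L},\qquad
\hat f'=\frac{\tilde f'-br'\tilde f^2}{(1+br\tilde f)^2}.
\end{equation}
We claim that at every stage $L\le3+O(\eps)$, and that each remaining node satisfies
\begin{gather}
\xi_j\ge0,\qquad f'(\omega_j)=\frac{1+O(\eps)}{b_j},\label{inv1}\\
L-\xi_j=\begin{cases}
2+O(\eps)&\text{if $j$ is heavy},\\
\eps\bigl(\sum_{i\in E'}a_{ji}-\theta_j\bigr)+O(\eps^2)&\text{if $j$ is light},
\end{cases}\label{inv2}
\end{gather}
where $E'$ is the set of heavy nodes removed so far.

This is true at the start, by (\ref{data}). While it is true, the heavy nodes are chosen before the light ones, and so (\ref{adequate}) and (\ref{inv2}) give the required inequality $0\le\xi_i<L$.

Moreover $b=b_i(1+O(\eps))$. At the remaining nodes we have $br=O(\eps)$ and $br'=O(\eps^{-2})$. By (\ref{update}), a step therefore preserves the inequalities $\xi_j\ge0$, multiplies each $f'(\omega_j)$ by $1+O(\eps)$, and gives $\hat L=\tilde L+O(\eps^4)$ and
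\[
\hat L-\hat\xi_j=L-\xi_j+\frac{b_i\tilde\xi_j^2}{\omega_i-\omega_j}+O(\eps^2).
\]
The fraction is always $O(\eps)$, and it is $O(\eps^2)$ if $i$ is light. If $i$ is heavy and $j$ is light, then $\tilde\xi_j=2+O(\eps)$ by (\ref{inv2}), and so the fraction is $\eps a_{ji}+O(\eps^2)$ by (\ref{defa}). Summing these changes over at most $2n+2$ steps proves the claim. Thus the process continues until $E$ is exhausted.
\end{proof}

\begin{proof}[Proof of Proposition \ref{suff}]
Lemma \ref{extract} gives $\Theta=\Lambda\Theta_1$, with $\Theta_1$ passive and analytic at the nodes of $E$. We shall remove the other nodes from the opposite end. Write, as in (\ref{kh}),
\[
f^\flat=\Theta^\flat[\ii]=\frac kh,\qquad f_1=\Theta_1^\flat[\ii]=\frac{k_1}{h_1}.
\]
Both functions lie in $\Pick$. Since $\Theta^\flat=\Theta_1^\flat\Lambda^\flat$, we have, with $e=(\ii,1)^T$,
\begin{equation}\label{contact}
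f^\flat-f_1=\frac{(\Lambda^\flat e)^TJe}{h\,h_1}.
\end{equation}

Let $j\notin E$. The matrix $\Lambda^\flat(\omega_j)$ is real and invertible. By Lemma \ref{estimates}(4), the second row of $\Theta^\flat$ has a pole at $\omega_j$. Its residue is a non-zero real row, and so annihilates neither $e$ nor $\Lambda^\flat(\omega_j)^{-1}e$. Hence $h$ and $h_1$ both have poles at $\omega_j$, and $f^\flat-f_1$ vanishes there to second order. This is the gain of two orders of contact that accompanies the inverse of Julia reduction; compare \cite[Section 2]{ALY}.

As $z\to\infty$ the entries of $\Lambda$ grow at most linearly, because its shunt arms vanish at $\infty$. By Lemma \ref{form}, $h(z)\sim-3\ii z$. Also $|h_1|^{-2}=\im f_1$ is bounded on the real axis near $\infty$. So (\ref{contact}) is bounded near $\infty$, and $L(f_1)=L(f^\flat)=3$.

Lemma \ref{extract} now applies to $\Theta_1^\flat$, the thresholds $\theta^\flat$ and the complement of $E$. It gives $\Theta_1^\flat=\Lambda'\Theta_2$, where $\Theta_2$ is passive and has no poles other than $0$ and $\infty$. Thus
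\[
\Theta=\Lambda\,\Theta_2^\flat\,(\Lambda')^\flat.
\]
The first factor is mid-series low-pass and the last is mid-shunt low-pass. By Lemma \ref{cauer} the middle factor has a ladder factorization without resonators. Corollary \ref{equiv} supplies the required standard ladder.
\end{proof}

\section{Hardness of the realization problem}\label{proofmain}

Let $Z(s)=-\ii f(\ii s)$, where $f=\Theta[\ii]$ and $\Theta$ is given by (\ref{defTheta}).

\begin{theorem}\label{gap}
The function $Z$ belongs to $\Zn$, and the following statements are equivalent.
\begin{enumerate}
\item[\rm(1)] The instance $w_1,\dots,w_n,t$ of the subset sum problem is solvable.
\item[\rm(2)] $Z$ is the impedance of a standard ladder.
\item[\rm(3)] $Z$ is the impedance of a ladder.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $\Theta$ is passive, $Z$ is positive real. Consider the functions $k,h$ of (\ref{kh}). The function $h$ has simple poles at $0$, $\infty$ and the $\pm\omega_j$. The function $k$ has double poles at $0$ and $\infty$, and at most simple poles at the $\pm\omega_j$. They have no other poles and no common zero. Multiplication by $z^2\prod_j(\omega_j^2-z^2)$ turns $k$ and $h$ into coprime polynomials of degrees $4n+8$ and $4n+7$. As $\im(k\bar h)=1$ on $\R$, it follows that $Z\in\Zn$.

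(1)$\Rightarrow$(2). Let $\mathcal I\subset\{1,\dots,n\}$ satisfy $\sum_{i\in\mathcal I}w_i=t$, and put
\[
E=\mathcal I\cup\{n+i:i\in\mathcal I\}\cup\{2n+1\}.
\]
We use (\ref{avalues}), (\ref{thdef}) and (\ref{thvalues}). For $j=n+i\in E$ the left side of (\ref{adequate}) is at least $1-u/50$, which exceeds $\theta_j+u$. For $j=2n+1$ it equals $\theta_j+u^2/2$. So $E$ is adequate for $\theta$.

In the complement, the nodes $n+i$ are dealt with in the same way. For $j=2n+2$ the sum is at least $(1-u)u^2(W-t)$, which exceeds $\theta_j^\flat+u^2/4$. So the complement is adequate for $\theta^\flat$, and Proposition \ref{suff} applies.

(2)$\Rightarrow$(3) is trivial.

(3)$\Rightarrow$(1). By Corollary \ref{equiv} we may take $\tau_i,\tau_i^\flat$ as in Proposition \ref{nec}. Applied to $j=n+i$, that proposition shows that
\[
\tau_i\ge1-3u\quad\text{or}\quad\tau_i^\flat\ge1-3u.
\]
Let $\mathcal I$ be the set of $i$ for which the former holds. Then $\tau_i^\flat\le4u$ for $i\in\mathcal I$, and $\tau_i\le4u$ for $i\notin\mathcal I$.

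For $j=2n+1$ and $j=2n+2$, both sums in Proposition \ref{nec} are at most $2u^2W<\frac14$. By (\ref{thvalues}), it must be the first inequality that holds for $j=2n+1$, and the second for $j=2n+2$. Hence
\[
\sum_i\tau_iw_i\ge t-\tfrac12-u,\qquad
\sum_i\tau_i^\flat w_i\ge W-t-\tfrac12-u.
\]
Since $5uW+u<\frac12$, we deduce that
\[
\sum_{i\in\mathcal I}w_i>t-1,\qquad \sum_{i\notin\mathcal I}w_i>W-t-1.
\]
These two sums are integers whose total is $W$. The first of them is therefore $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gap}, whichever class $\Lad$ is chosen, $Z$ is the impedance of a ladder in $\Lad$ exactly when the instance is solvable.

(1) Since $\kappa$ is an absolute constant, all the parameters in (\ref{defTheta}) are rational numbers that can be computed in time polynomial in the length of the instance. The coefficients of $Z$ are obtained by multiplying $2n+4$ matrices of bounded degree. We thus have a polynomial-time reduction from the subset sum problem.

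(2) Take $w_i=2^i$, so that $W=2^{n+1}-2$, and let $Z_t$ be the function attached to the target $t\in\{0,\dots,W\}$. It is the impedance of a ladder in $\Lad$ if and only if $t$ is even.

The nodes do not depend on $t$. Only the factors $T_{2n+1}$ and $T_{2n+2}$ do, and their parameters $\lambda$ are affine in $t$. Let $\nu_1(t),\nu_2(t)$ be the corresponding values of $\nu$; these are affine in $t$ and positive on $[0,W]$. Since $k(z)\sim-9\ii z^2$ at $\infty$, the constant that makes the numerator of $Z_t$ monic is independent of $t$. By (\ref{brune}), every coefficient of $Z_t$ is therefore a polynomial in $t$ of degree at most $4$, divided by $\nu_1\nu_2$.

Consider an algebraic criterion. Evaluate a member of degree $d$ on $Z_t$ and multiply by $(\nu_1\nu_2)^d$. The result is a polynomial in $t$ of degree at most $4d$ that has the same sign. For each $\ell=0,\dots,2^n-2$, one of these polynomials has different signs at $2\ell$ and $2\ell+1$. It is then not identically zero, and has a root in $[2\ell,2\ell+1]$. These $2^n-1$ intervals are disjoint, so four times the size of the criterion is at least $2^n-1$.
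\end{proof}

\section{Conclusion}\label{conclusion}

Fujisawa's theorem \cite{Fuj} decides realizability by a mid-series low-pass ladder, and by a mid-shunt one. Theorem \ref{main} shows that the problem becomes intractable as soon as one ladder of each kind may be joined through a section without resonators. It also shows that no enlargement of the class of ladders restores tractability. In particular, sufficient conditions such as those of \cite{Wat} cannot be completed to an algebraic criterion of polynomial size. Unless $\mathrm P=\mathrm{NP}$, no polynomial-time rule for ordering the transmission zeros can find a standard ladder whenever one exists.

The restriction to ladders with lossless arms is essential. R. Bott and R. J. Duffin \cite{BD} proved that every positive real function is the impedance of some transformerless network, if many resistors are allowed. On the other hand the termination plays no part: by Corollary \ref{equiv}, it is also NP-hard to decide whether a given lossless two-port is a ladder followed by an ideal transformer.

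The tools in Sections \ref{reduction} and \ref{identity}, and the extraction step in Lemma \ref{extract}, come from classical function theory and circuit theory. What we believe to be new is the family (\ref{defTheta}), together with the necessary condition of Proposition \ref{nec}, which holds for ladders of every length.

Three questions are not answered here. Our transmission zeros are exponentially close together, and we do not know whether the problem stays hard when they are well separated. We have not treated low-pass functions realized by ladders with arbitrary arms. Finally, we give no upper bound for the complexity of the problem when $\Lad$ is the class of all ladders; in particular we do not claim that it belongs to NP.

\end{document}
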